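# Solving the U-dual Bianchi Identities in the Non-Geometric Scalar Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The U-dual completed superpotential of type IIB on the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold contains 128 fluxes. The known master formulae treat these as free parameters and shorten the scalar potential from 76276 terms to 2816. We write the potential as three covariant sums and identify the pieces which the Bianchi identities remove. We then solve these identities, without any ansatz, for all fluxes admitting an AdS or dS critical point. Up to complexified duality and overall scale, such fluxes lie in one one-parameter family or in one of four isolated classes. In each case the complete fourteen-field potential is given by a master formula with at most 66 terms.

## 1 Introduction

Repeated S- and T-dualities extend the three-form fluxes of type IIB orientifolds to four pairs, $(F,H)$, $(Q,P)$, $(P',Q')$ and $(H',F')$ [1,2]. Two obstacles stand between these fluxes and the study of their vacua. The scalar potential is very large, and the fluxes obey many quadratic constraints. Progress has come in the following steps.

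- **Step 1: the potential.** For the toroidal model it has 76276 terms. Leontaris and Shukla reduced this to 10888 by absorbing the RR axions into the fluxes, and gave a symplectic master formula [3,4]. With Biswas they absorbed the remaining axions and reached 2816 terms [5]. These formulae retain all 128 fluxes, and [4] lists the question of which fluxes can coexist as open.

- **Step 2: the constraints.** In the absence of net source charges, the complete Bianchi identities are the quadratic constraints of maximal supergravity [2,6]. Their form in $\mathcal N=4$ variables was derived in [7].

- **Step 3: solutions.** Vacua have been classified within an $SL(8)$ ansatz [8,9], for isotropic geometric fluxes [10], and for $\mathcal N>2$ supersymmetry [11]. Duality orbits have been classified in higher dimensions, where the duality groups are smaller [12]. We know of no classification for the general 128 fluxes.

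Our aim is to put the solution of the constraints into the master formula. Section 2 derives a covariant form of the potential for arbitrary fluxes. Section 3 shows that a critical point with $V\neq0$ forces the superpotential into one of five normal forms. Section 4 gives the resulting master formulae.

The normal forms correspond to known gaugings [8,13–16]; the new statement is that there are no others. The Fano plane is familiar from the decomposition of $E_7$ under $SL(2)^7$ [17], and the Hamming code appeared in the $SO(8)$ superpotential in [18]. Throughout we work with real fluxes in the untwisted sector of the toroidal model.

## 2 Covariant formulation

### 2.1 The toroidal model and its flux tensor

In the conventions of [4], set
$$(z_1,\dots,z_7)=(S,-U^1,-T_1,-U^2,-T_2,-U^3,-T_3),\qquad z_i=\chi_i+iy_i,\quad y_i>0 .$$
For $J\subset\{1,\dots,7\}$ we write $z^J=\prod_{i\in J}z_i$, and likewise $\partial_J$, $y^J$ and so on. The complement of $J$ is $\bar J$, and $J+J'$ is the symmetric difference. Then
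$$e^{-K}=16\,y_1\cdots y_7,\qquad W=\sum_J\psi_Jz^J=\Psi(\zeta_1,\dots,\zeta_7),\qquad \zeta_i=(1,z_i)\in E_i=\mathbb C^2. \tag{2.1}$$
The 128 real coefficients $\psi_J$ are the fluxes, and $\Psi$ is a multilinear form. The $i$-th factor of the duality group $SL(2)^7$ acts on $E_i$ and preserves $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The moduli enter through
$$M_i=\begin{pmatrix}\alpha_i&\beta_i\\ \beta_i&\gamma_i\end{pmatrix}=\frac1{y_i}\begin{pmatrix}1&\chi_i\\ \chi_i&|z_i|^2\end{pmatrix},\qquad \zeta_i\bar\zeta_i^{\,T}=y_i(M_i-i\epsilon). \tag{2.2}$$

### 2.2 A three-sum formula for the potential

For a set $I$ of even size, contract $\Psi\otimes\Psi$ with $\epsilon$ in the slots $I$ and symmetrize in each other slot. This gives
$$\mathcal B_I=\sum_{J\subset I}(-1)^{|J|}\,\partial_JW\,\partial_{I\setminus J}W, \tag{2.3}$$
a polynomial in the $z_i$ with $i\notin I$. Contracting the other slots with $M_i$ gives
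$$V_I=\Psi^T\Big(\bigotimes_{i\in I}\epsilon\otimes\bigotimes_{i\notin I}M_i\Big)\Psi .$$
For odd $|I|$ this expression vanishes. For even $|I|$ it vanishes identically in the moduli exactly when $\mathcal B_I=0$.

Since $W$ is linear in each modulus, $(z_i-\bar z_i)D_iW=-W|_{z_i\to\bar z_i}$. Hence
$$V=e^K\Big(\sum_i\big|W|_{z_i\to\bar z_i}\big|^2-3|W|^2\Big).$$
By (2.2), $16e^K|W|^2=\sum_I(-1)^{|I|/2}V_I$. Conjugating $z_i$ reverses the sign of the terms with $i\in I$. So $V_I$ enters $16V$ with coefficient $(-1)^{|I|/2}(4-2|I|)$, and
$$\boxed{\,4V=V_\emptyset-\sum_{|I|=4}V_I+2\sum_{|I|=6}V_I\,} \tag{2.4}$$
for arbitrary fluxes. In the axionic fluxes $\partial_JW(\chi)$, the piece $V_\emptyset$ has 128 terms and each of the other 42 pieces has 64. The total is 2816, in agreement with the count of [5].

### 2.3 Bianchi identities on the Fano plane

Regard the seven moduli as the points of the Fano plane with lines
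$$123,\quad145,\quad167,\quad246,\quad257,\quad347,\quad356 .$$
Put $A=E_2\otimes E_3$, $B=E_4\otimes E_5$ and $C=E_6\otimes E_7$, each with the metric $\langle\,,\rangle=\epsilon\otimes\epsilon$. Then $\Psi$ is the orbifold-invariant part of the $\mathcal N=4$ embedding tensor $f_{\alpha MNP}$, with $\alpha$ in $E_1$ and $M$ in $A\oplus B\oplus C$ [2,6]. By eqs. (33)–(40) of [7], the complete constraints are
$$f_{\alpha R[MN}f_{\beta PQ]}{}^R=0,\qquad \epsilon^{\alpha\beta}f_{\alpha MNR}f_{\beta PQ}{}^R=0,$$
$$f_{\alpha MNP}f_\beta{}^{MNP}=0,\qquad \epsilon^{\alpha\beta}f_{\alpha[MNP}f_{\beta QRS]}\big|_{\rm SD}=0 .$$

For $w\in E_1$ let $f_w=\Psi(w,\cdot)$. Define commutative products between different spaces by
$$\langle a\cdot_wb,c\rangle=\langle b\cdot_wc,a\rangle=\langle c\cdot_wa,b\rangle=f_w(a,b,c).$$
The first two constraints say that $\langle a\cdot_vb,\,a'\cdot_wb'\rangle$ is symmetric in each of its three pairs of arguments, and likewise after permuting $A,B,C$.

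The six-form in the last constraint lies in $\Lambda^2A\otimes\Lambda^2B\otimes\Lambda^2C$. There the Hodge star is, up to a sign, the product of the three four-dimensional stars. The eigenspaces of the star on $\Lambda^2A$ are ${\rm Sym}^2E_2$ and ${\rm Sym}^2E_3$, and similarly for $B$ and $C$. The sign is fixed because the self-dual part contains the D3 tadpole $\int F\wedge H$ [7], which is a coefficient of $\mathcal B_{1246}$. The identities therefore read:

- **(B1)** $x\cdot_v(y\cdot_wz)$ is symmetric under $x\leftrightarrow y$ and under $v\leftrightarrow w$, whenever $x,y$ lie in one of $A,B,C$ and $z$ in another.
- **(B2)** $\langle f_v,f_w\rangle=0$.
- **(B3)** $\mathcal B_{\ell\cup\{1\}}=0$ for the four lines $\ell$ not containing 1.

Condition (B1) sets $\mathcal B_I=0$ when $I$ contains one of the pairs $23,45,67$ together with either the point 1 or exactly one point of each other pair. Condition (B2) is $\mathcal B_{234567}=0$. With (B3), these are exactly the even sets containing a line. Thus the Bianchi identities are
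$$\mathcal B_I=0\quad\text{whenever $I$ contains a line.} \tag{2.5}$$
Equivalently, the contraction of $\Psi\otimes\Psi$ over the three slots of any line vanishes. This form is invariant under all automorphisms of the Fano plane, so any point can play the role of the point 1.

The sets in (2.5) are the seven 6-sets and 28 of the 35 4-sets. The Bianchi identities therefore say precisely that these 35 pieces of (2.4) vanish, leaving 576 terms:
$$4V=V_\emptyset-\sum_\ell V_{\bar\ell}\,. \tag{2.6}$$

## 3 Algebraic formulation and solution of the identities

### 3.1 Normal forms and necessary ingredients

Call two superpotentials *equivalent* if they are related by $SL(2,\mathbb C)^7$ and an automorphism of the Fano plane. With $s=z_1$, $t=(z_2,z_4,z_6)$ and $u=(z_3,z_5,z_7)$, put
$$P=t_1+t_2+t_3,\qquad \Delta=\sum_{j\ne k}t_ju_k-\sum_jt_ju_j .$$

**Theorem.** *Let real fluxes satisfy (2.5), and suppose that $V$ has a critical point with $V\ne0$. Then $W$ is equivalent to one of*
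$$\begin{aligned}
({\rm I})&\qquad W=g\Big(1+\sum_\ell z^{\bar\ell}\Big)+g'\Big(z_1\cdots z_7+\sum_\ell z^\ell\Big),\\
({\rm II}_q)&\qquad W=g\Big(1+\sum_{\ell\in\mathcal L}z^{\bar\ell}+\sum_{\ell\notin\mathcal L}z^\ell\Big),\qquad q=1,2,3,\\
({\rm III})&\qquad W=g\,(1+sP+\Delta+t_1t_2t_3),
\end{aligned}$$
*where $\mathcal L$ is any fixed set of $q-1$ lines and $g,g'\in\mathbb C$. All of these satisfy (2.5).*

The proof occupies the rest of this section and uses two tools.

**Scaling symmetries.** Suppose $D\Psi=\Psi$ for some $D\in\mathfrak{sl}(2,\mathbb C)^7$. Since $\Psi$ is real, ${\rm Re}\,D$ has the same property. Its flow on the moduli space rescales $V$, so $V=0$ at every critical point.

Such a $D$ exists if an equivalent $W$ is homogeneous of degree $d$ for weights $\nu_i$ of the moduli, with $2d\neq\sum_i\nu_i$. In particular it exists if $W$ *factorizes*, by which we mean that an equivalent $W$ is independent of some modulus. All these cases can be discarded.

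**Flux algebras.** By (B1), the brackets
$$[a,b]=a\cdot_wb,\qquad[b,c]=b\cdot_wc,\qquad[c,a]=c\cdot_wa,$$
with $A,B,C$ abelian, define a Lie algebra $\mathfrak g_w$ on $A\oplus B\oplus C$ with an invariant metric. Condition (B1) also shows that ${\rm ad}_v\,a$ annihilates the three-form $f_w$ for all $v,w$, and the same holds for $b$ and $c$. There is one such family of algebras for each of the seven points.

### 3.2 Solvable fluxes give only Minkowski critical points

Assume that every $\mathfrak g_w$, at every point, is solvable. Use $SL(2,\mathbb R)^7$ to move a given critical point to $z_i=i$, where $M_i=1$. We show that $V=0$ there.

Let $K_\ell$ be the bilinear form on $\bigotimes_{i\in\ell}E_i$ obtained by contracting $\Psi\otimes\Psi$ over $\bar\ell$. It is symmetric in each slot, by the 6-set identities, and it determines $V_{\bar\ell}$.

For $\ell=123$, the form $K_\ell(w\otimes a,w\otimes a')$ is a non-zero multiple of the Killing form of $\mathfrak g_w$. Consider
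$$K_\ell\big(w_1\otimes a,\;w_2\otimes(b\cdot_{w_3}c)\big).$$
This is symmetric in $w_1,w_2$, and by (B1) also in $w_2,w_3$. It vanishes for $w_1=w_2=w_3$ by Cartan's criterion, so it vanishes identically.

Regard an element $p$ of the image of $K_\ell$ as a polynomial in the moduli of $\ell$. We have shown that its contraction with $\Psi$ over the slots $2,3$ vanishes. Using the other two points of $\ell$, the same holds for any two slots of $\ell$.

Since $p$ is a linear combination of slices of $\Psi$, its contraction with itself over any two slots vanishes too. Thus $p$, viewed as a $2\times2$ matrix in the slots $2,3$, is singular for all $z_1$. A singular pencil of $2\times2$ matrices has a common kernel or cokernel, so one linear factor splits off. The remaining $2\times2$ matrix is again singular, and hence $p=p_1p_2p_3$ is a product of linear factors. There are three cases.

**(a) Some $K_\ell$ has rank at least two.** Two independent products whose sum is a product share two factors, say $p_2$ and $p_3$. Their first factors are then independent, so the contraction of $\Psi$ with $p_2$ alone vanishes. Hence $W$ factorizes.

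**(b) All ranks are at most one, and some $K_\ell\ne0$.** Call such a line *active*. Rotations fixing $z_i=i$ make its real polynomial $p$ constant. The vanishing contractions then say that each monomial of $W$ contains at most one modulus of $\ell$.

Suppose that another active line $\ell'$ meets $\ell=123$ in the point 1. The form $K_{\ell'}$ pairs monomials which are complementary on $\{2,3\}$. Each of these contains exactly one of $z_2,z_3$, and hence does not contain $z_1$. So the two lines have the same factor at their common point. We can therefore make $p$ constant on all active lines simultaneously. Then
$$V_{\bar\ell}=\alpha^\ell k_\ell,\qquad k_\ell=\sum_{J\subset\bar\ell}(-1)^{|J|}\psi_J\,\psi_{\bar\ell\setminus J}.$$

Let $X_\ell$ be the set of $J$ giving a non-zero term, so that $|k_\ell|\le\sum_{J\in X_\ell}\psi_J^2$. A set $J\in X_\ell$ misses $\ell$. It meets every other active line, because that line has two points in $\bar\ell$ and $\bar\ell\setminus J$ contains at most one of them. The sets $X_\ell$ of the active lines are therefore disjoint, and
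$$4V=\sum_J\psi_J^2-\sum_\ell k_\ell\ge0 .$$

Now fix an active line $\ell$ and move its moduli to $z_i=i/\lambda$. This gives
$$4V=\lambda^3N+\lambda N',\qquad N=\sum_{J\subset\bar\ell}\psi_J^2-k_\ell\ge0,$$
with $N'$ independent of $\lambda$. Stationarity at $\lambda=1$ implies $4V=-2N\le0$. Hence $V=0$.

**(c) All $K_\ell$ vanish.** Then $4V=|\Psi|^2$ is the Euclidean norm, and we use a Kempf–Ness argument. Take real $v,a$ and put $X={\rm ad}_v\,a$, which acts on $B\oplus C$ and annihilates $\Psi$.

The commutator $[X,X^T]$ is a symmetric element of $\mathfrak{so}(B)\oplus\mathfrak{so}(C)$, so it is a combination of non-compact duality generators. Stationarity gives $(\Psi,[X,X^T]\Psi)=0$, and therefore $X^T\Psi=0$. Thus $X^T$ is a derivation of $\mathfrak g_v$. Since $X^Ta=0$, it commutes with $X$.

So ${\rm ad}_v$ of any real element of $A$, $B$ or $C$ is a normal matrix. For brackets it is also nilpotent, by solvability, and hence zero. Then $\mathfrak g_v$ is nilpotent, so all these normal matrices vanish. This gives $\Psi=0$.

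### 3.3 Non-solvable fluxes and Frobenius algebras

We may now assume that $\mathfrak g_w$ is not solvable for some $w$ at the point 1. From here on we work over $\mathbb C$, and write $\cdot$ for $\cdot_w$.

The splitting $A\oplus B\oplus C$ defines an action of $\mathbb Z_2\times\mathbb Z_2$ on $\mathfrak g_w$. A finite group of automorphisms preserves some Levi subalgebra [19]. Each of the three involutions has an abelian fixed algebra, so it cannot exchange two simple ideals. By Cartan's classification, $\mathfrak{sl}_2$ is the only simple algebra having an involution with abelian fixed algebra. A simple ideal is therefore spanned by $a\in A$, $b\in B$, $c\in C$, which we normalize to
$$a\cdot b=c,\qquad b\cdot c=a,\qquad c\cdot a=b. \tag{3.1}$$

Let $\mu_x$ denote multiplication by $x$. By (B1) and (3.1), we have $\mu_a\mu_b=\mu_c$ and $\mu_a\mu_c=\mu_b$ on $A$, with the cyclic analogues on $B$ and $C$. On $A$ it follows that
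$$\pi_A:=\mu_b^2=\mu_b\mu_a\mu_c=\mu_c^2,\qquad \mu_c\pi_A=\mu_a\mu_b=\mu_c,\qquad \mu_b\pi_A=\mu_b .$$
So $\pi_A$ is an orthogonal projector. Define $\pi_B$ and $\pi_C$ in the same way. The maps $\mu_c$ and $\mu_b$ identify $R={\rm im}\,\pi_A$ isometrically with ${\rm im}\,\pi_B$ and ${\rm im}\,\pi_C$.

If $x'\in\ker\pi_A$ and $x\in A$, then
$$x'\cdot_v(x\cdot c)=x\cdot_v(x'\cdot c)=0 .$$
The same holds after permuting $A,B,C$. Hence every $f_v$ is the direct sum of a tensor on the three images and a tensor on the three kernels.

On $R$, the form $f_w(x,y\cdot c,z\cdot b)$ is totally symmetric by (B1). It defines a commutative product with unit $a$, and (B1) makes this product associative. Using (B1) twice more,
$$x\cdot_v(y\cdot c)=x\cdot(y\cdot_vc)=x\cdot\big(y\cdot(a\cdot_vb)\big).$$
With $\phi(x)=\langle x,a\rangle$ and $\omega_v=a\cdot_vb$, we obtain
$$\langle x,y\rangle=\phi(xy),\qquad f_v(x,y,z)=\phi(\omega_v\,xyz). \tag{3.2}$$
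So $R$ is a commutative Frobenius algebra. The element $\omega_v$ is linear in $v$, and $\omega_w=1$.

Repeat this construction on the kernels, and split each algebra into local factors. Then $\Psi$ becomes an orthogonal sum of blocks (3.2) with $R$ local, plus a remainder whose flux algebras are all solvable. The dimensions of the blocks and the remainder add up to four.

Next we impose (B2).

- The remainder does not contribute. Its $\langle f_v,f_v\rangle$ is proportional to the trace of the Killing form, viewed as an operator. This operator kills the derived algebra by Cartan's criterion. Its image lies in the derived algebra, which is the orthogonal complement of the centre. So it squares to zero.
- A local block contributes $\phi(\omega_v^2\eta^2)$, where $\eta=\sum_ke_ke^k$ for dual bases of $R$. Since $\phi(\eta x)$ is the trace of multiplication by $x$, the element $\eta$ annihilates the maximal ideal. Hence $\eta^2=0$ if $\dim R>1$. If $\dim R=1$, the contribution is non-zero.

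So there cannot be exactly one local block of dimension one. Also, a one-dimensional remainder must have $f_v=0$, since otherwise it is $\mathfrak{sl}_2$. Three possibilities are left:

1. $\Psi$ is the sum of two parts of dimension two.
2. $\Psi$ is a single local block of dimension three.
3. $\Psi$ is a single local block of dimension four.

### 3.4 Two planes: the Hamming code

Let $\mathcal H$ be the Hamming code, which consists of $\emptyset$, the seven lines, and the complements of these eight sets. Let $\mathcal K=\{\emptyset,2345,2367,4567\}$.

The group $SO(4,\mathbb C)$ is transitive on non-degenerate planes. In the first possibility we can therefore arrange that $W$ contains only monomials meeting the pairs $23,45,67$ with equal parity. That is,
$$W=\sum_{h\in\mathcal H}F_h(z_1)\,z^{h\setminus\{1\}},$$
with each $F_h$ of degree at most one. We regard $F_h$ as a two-component vector.

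Contracting $\Psi\otimes\Psi$ over a line $\ell\not\ni1$ gives
$$F_h\wedge F_{h+\ell}=0,\qquad F_h\otimes F_{\bar h}=F_{h+\ell}\otimes F_{\bar h+\ell}. \tag{3.3}$$
Contracting over a line $\ell\ni1$ gives, for $k\in\mathcal K$ containing $\ell\setminus\{1\}$,
$$F_h\wedge F_{h+k}+F_{h+\ell}\wedge F_{h+\ell+k}=0. \tag{3.4}$$

Divide $\mathcal H$ into two halves, according to whether a word contains 1. Each half consists of two cosets of $\mathcal K$. Their words differ by the four lines not containing 1.

Suppose that $F_h\wedge F_{h'}\ne0$ within one half. By (3.3), $h'=h+k$ with $k\in\mathcal K$, and $F$ vanishes on the other coset of that half. We may take $k=2345$. By (3.4) with $\ell=123$, the same situation occurs in the other half. So $W$ is supported on the eight words of $h+\mathcal K$ and $h+\ell+\mathcal K$.

The second equation in (3.3) now shows that $F$ cannot be non-zero on two complementary words. It is non-zero on $h$, $h+k$, $h+\ell$ and $h+\ell+k$, so it vanishes on the other four words. The four surviving words agree in slot 6, and $W$ factorizes.

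We may thus assume that the $F_h$ in each half are multiples of one vector. If the two vectors are dependent, $W$ factorizes. Otherwise we map them to multiples of $1$ and $z_1$. Then (3.3) gives
$$W=\sum_{h\in\mathcal H}\psi_hz^h,\qquad \psi_h\psi_{\bar h}=\kappa\quad\text{for all }h. \tag{3.5}$$

Conversely, (3.5) solves (2.5). The contraction over $\ell$ pairs words whose sum is $\ell$ or the full set. Terms of the first kind cancel by antisymmetry, and those of the second give $\psi_h\psi_{\bar h}-\psi_{h+\ell}\psi_{\bar h+\ell}=0$.

For the eight even words write $\theta_h=\psi_h$ and $\xi_h=\psi_{\bar h}$. The diagonal torus acts by
$$\theta_h\to\tau_h\theta_h,\qquad\xi_h\to\xi_h/\tau_h,\qquad\prod_h\tau_h=1 .$$
All such $\tau_h$ occur, because the seven columns of weights $\pm1$ are mutually orthogonal. If $\kappa\ne0$, we can make all $\theta_h$ equal, and this gives (I).

If $\kappa=0$, let $q$ and $q'$ count the non-zero $\theta_h$ and $\xi_h$. There is a scaling symmetry if we can find numbers $d_h$ with sum zero, equal to $1$ where $\theta_h\neq0$ and to $-1$ where $\xi_h\ne0$. This is possible unless $q+q'=8$ and $q\ne q'$.

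Inverting all seven moduli exchanges $\theta$ and $\xi$ up to signs, so we may take $q\le3$. Inversions on the even words, together with the Fano automorphisms, act on the even words as the affine group of $\mathbb F_2^3$. This group is transitive on $q$-subsets for $q\le3$. Finally, since $q\ne q'$, the torus makes all non-zero coefficients equal. We obtain (I) for $q=0$, and $({\rm II}_q)$ otherwise.

### 3.5 Local blocks of dimension three and four

The local Frobenius algebras of these dimensions are $\mathbb C[X]/(X^3)$ and
$$R_m=\mathbb C[X,Y]/(X^2-mY,\;Y^2).$$
The latter is $\mathbb C[X]/(X^4)$ for $m\neq0$ and $\mathbb C[X,Y]/(X^2,Y^2)$ for $m=0$.

Two Frobenius forms on such an algebra differ by a unit, and this unit has a square root. Absorbing the square root into $x,y,z$ and $\omega_v$, we may take $\phi$ to be the coefficient of $X^2$ or of $XY$, respectively.

An isometry of $E_2\otimes E_3$ is a duality transformation, possibly followed by the exchange of the two moduli. In this subsection $(t_j,u_j)$ therefore denotes the $j$-th pair of moduli in either order. Writing $W=W_0+sW_1$, condition (B3) becomes
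$$\mathcal E_\ell:=\sum_{J\subset\ell}(-1)^{|J|}\partial_JW_1\,\partial_{\ell\setminus J}W_0=0. \tag{3.6}$$

**Dimension three.** Add to $R$ an orthogonal vector $e$ with $\langle e,e\rangle=-1$. Up to normalization, the isometry sends the product of the two $\zeta$'s of a pair to
$$1+(t+u)X-2tuX^2+(t-u)e .$$
Then (3.2) gives $W=\omega_0Q+\omega_1L+\omega_2$, where the $\omega_n$ have degree at most one in $s$, and
$$L=\sum_j(t_j+u_j),\qquad Q=\sum_{j<k}(t_j+u_j)(t_k+u_k)-2\sum_jt_ju_j .$$

Since $\omega_0\not\equiv0$, a duality on $s$ makes it a constant $g\ne0$. A common shift of all $t_j,u_j$ removes the constant part of $\omega_1$. Thus
$$W=gQ+e_0+s(b_1L+b_2).$$
Now $\mathcal E_\ell=-3gb_1$, so $b_1=0$. If $b_2=0$, then $W$ factorizes. Otherwise a shift of $s$ removes $e_0$, and the weights $(2,1,1)$ for $(s,t,u)$ give a scaling symmetry.

**Dimension four.** Here a pair is represented by $1+tX+uY-tu\,XY$, and (3.2) gives
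$$W=\omega_0(\Delta+m\,t_1t_2t_3)+\omega_1Q+\omega_2P+\omega_3,\qquad Q=\sum_ju_j+m\sum_{j<k}t_jt_k .$$
Again set $\omega_0=g$. Common shifts of the $t_j$ and of the $u_j$ remove the constant parts of $\omega_1$ and $\omega_2$, leaving
$$W_0=g(\Delta+m\,t_1t_2t_3)+e_0,\qquad W_1=b_1Q+b_2P+b_3 .$$
Substitution in (3.6) gives
$$\begin{aligned}
\mathcal E_{t_1t_2t_3}&=gm\Big(b_3+2b_1\sum_ju_j\Big),&\qquad \mathcal E_{t_1u_2u_3}&=-2gb_1,\\
\mathcal E_{u_1u_2u_3}&=0,&\qquad \mathcal E_{t_1t_2u_3}&=-2g(b_2+2mb_1t_3).
\end{aligned} \tag{3.7}$$

The four lines are the triples of the first row and their permutations, or those of the second row.

- In the first case, $b_1=0$ and $mb_3=0$.
- In the second case, $b_2=0$ and $mb_1=0$. If $m=0$, the exchange $t\leftrightarrow u$ returns us to the first case. If $m\ne0$, then $b_1=b_2=0$.

Thus
$$W=g(\Delta+m\,t_1t_2t_3)+e_0+s(b_2P+b_3).$$
If $b_2\ne0$, the $t_j$ form a line and $mb_3=0$. If $b_2=b_3=0$, then $W$ factorizes. The following cases have a scaling symmetry.

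| Case | Shift removing $e_0$ | Weights of $(s,t,u)$ | $2d$ | $\sum\nu_i$ |
|---|---|---|---|---|
| $b_2=0,\ b_3\ne0$ | $s\to s+\delta$ | $(3,1,2)$ | 6 | 12 |
| $b_2b_3\ne0,\ m=0$ | $s\to s+\delta,\ u_j\to u_j-\delta b_2/g$ | $(1,0,1)$ | 2 | 4 |
| $b_2\neq0,\ b_3=m=0$ | not needed | $(-1,1,-1)$ | 0 | $-1$ |
| $b_2\ne0,\ b_3=e_0=0$ | not needed | $(2,1,2)$ | 6 | 11 |

The only remaining case has $b_3=0$ and $g\,m\,b_2\,e_0\ne0$. Rescaling $s,t,u$ turns it into (III). This superpotential satisfies (B1) by associativity, (B2) because $\eta^2=0$, and (B3) by (3.7). The theorem is proved. ∎

## 4 Master formulae for the solved fluxes

The right-hand side of (2.6) is polynomial in $\Psi$ and the $M_i$, and is invariant under $SL(2,\mathbb C)^7$. It therefore suffices to evaluate it on the normal forms. If the fluxes are $\Psi(G_1\,\cdot,\dots,G_7\,\cdot)$ with $\Psi$ a normal form, one replaces $M_i$ by $G_iM_iG_i^T$ in the formulae below.

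### 4.1 The Hamming classes

For (3.5), the piece $V_{\bar\ell}$ pairs words whose sum is $\bar\ell$ or the full set. All signs are positive, since every word meets $\bar\ell$ in an even number of points. Hence
$$\boxed{\,4V=\sum_{h,h'\in\mathcal H}\psi_h\psi_{h'}\Big(\beta^{h+h'}-\delta_{|h+h'|,4}\Big)\gamma^{h\cap h'}\alpha^{\bar h\cap\bar h'}-16\kappa\sum_\ell\beta^\ell\,} \tag{4.1}$$
For $({\rm II}_q)$ we have $\kappa=0$, and eight coefficients equal $g$ while the others vanish. The number of terms is $36+\binom q2+\binom{8-q}2$.

Class (I) has a more symmetric form. Write
$$M_i=n_i^0+n_i^1\sigma_x+n_i^2\sigma_z,$$
and treat the fluxes as an eighth site,
$$(n_8^0,n_8^1,n_8^2)=(g^2+g'^2,\;2gg',\;g^2-g'^2).$$

The tensor $\Psi$ is fixed by $\sigma_x^{\bar\ell}$ and $\sigma_z^{\bar\ell}$, like a state of the Steane code. So for disjoint $J,J'$, the quantity $\Psi^T\sigma_x^J\sigma_z^{J'}\Psi$ vanishes unless $J,J'\in\mathcal H$. In that case one of them is empty or they are complementary. The value is $8n_8^1$ for odd $|J|$, $8n_8^2$ for odd $|J'|$, and $8n_8^0$ otherwise. This determines $V_\emptyset$. It also determines $V_{\bar\ell}$, because $\epsilon=\sigma_z\sigma_x$ and so $\epsilon^{\bar\ell}$ fixes $\Psi$.

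Let $\mathcal P$ consist of the fourteen sets $\bar\ell$ and $\ell\cup\{8\}$. Let $p^c$ be the complement of $p$ in $\{1,\dots,8\}$, and put $n^\mu_p=\prod_{i\in p}n_i^\mu$. Then
$$\boxed{\,\frac V2=\sum_{\mu=0}^2\prod_{i=1}^8n_i^\mu+\sum_{\mu<\nu}\sum_{p\in\mathcal P}n^\mu_p\,n^\nu_{p^c}-\sum_{\mu=0}^2\sum_\ell n^\mu_{\ell\cup\{8\}}\,} \tag{4.2}$$
This has $3+42+21=66$ terms.

### 4.2 The remaining class

For (III), equation (2.3) gives $\mathcal B_{\bar\ell}=0$ for $\ell=246$, and $\mathcal B_{\bar\ell}=4g^2$ for the other six lines. Therefore
$$\boxed{\,4V=\frac1{y_1\cdots y_7}\Big(\sum_J\big(y^J\partial_JW(\chi)\big)^2-4g^2\sum_{\ell\ne246}y^{\bar\ell}\Big)\,} \tag{4.3}$$
Exactly 24 of the derivatives are not identically zero, so there are 30 terms. The counts are collected below.

| Fluxes | Variables | Terms in $V$ |
|---|---|---|
| arbitrary [3,4] | standard fluxes | 76276 |
| arbitrary [3,4] | RR axionic fluxes | 10888 |
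| arbitrary, [5] or (2.4) | axionic fluxes | 2816 |
| any solution of (2.5) | axionic fluxes | 576 |
| class (I) | $n_i^\mu$ | 66 |
| classes $({\rm II}_{1})$, $({\rm II}_{2})$, $({\rm II}_{3})$ | entries of $M_i$ | 57, 52, 49 |
| class (III) | axionic fluxes | 30 |

### 4.3 Vacua in the five classes

Formula (4.1) has no term linear in the axions. At $z_i=i$ it becomes
$$4V=2\sum\theta_h^2-\Big(\sum\theta_h\Big)^2+2\sum\xi_h^2-\Big(\sum\xi_h\Big)^2,$$
which is the $SL(8)$ potential of [8]. By the torus action of Section 3.4, this point is critical exactly when
$$\theta_h\Big(2\theta_h-\sum\theta\Big)-\xi_h\Big(2\xi_h-\sum\xi\Big)$$
is independent of $h$. This recovers the following known AdS critical points.

- Class (I) is the $\omega$-deformed $SO(8)$ family [13]. For real $g,g'$ one finds $V=-12(g^2+g'^2)$.
- Class $({\rm II}_1)$ is dyonic $ISO(7)$ [14]. One entry $\theta_h=\sqrt5$ and seven entries $\xi_h=1$ give $V=-15/2$.
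- Class $({\rm II}_2)$ contains the $[SO(6)\times SO(1,1)]\ltimes\mathbb R^{12}$ gauging [15]. Two entries $\theta_h=\pm\sqrt2$ of opposite sign and six entries $\xi_h=1$ give $V=-4$.

Class (III) is massive type IIA on $SU(2)\times SU(2)$ without sources [6,16]. The representative $W=160+sP+\Delta+t_1t_2t_3$ has $D_iW=0$ at
$$s=2i\sqrt{15},\qquad t_j=-1+i\sqrt{15},\qquad u_j=8+6i\sqrt{15},$$
where $W=-180-12i\sqrt{15}$. The constant term does not affect $\mathcal B_{\bar\ell}$, so (4.3) applies with $g=1$. It gives
$$y_1\cdots y_7\,V=\tfrac14(103680-129600)=-6480,$$
in agreement with $V=-3e^K|W|^2$.

Class $({\rm II}_3)$ corresponds to $[SO(5)\times SO(3)]\ltimes\mathbb R^{15}$ and its real forms [15]. We have not decided whether it has a critical point with $V\neq0$. Each of the other four classes is needed in the theorem.

## 5 Summary and conclusions

We have obtained the U-dual scalar potential of the toroidal model at three levels.

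- **Arbitrary fluxes.** The potential is the three-sum expression (2.4). This form remains valid when the fluxes induce source charges.
- **Fluxes obeying the Bianchi identities.** The identities state that $\Psi\otimes\Psi$ vanishes when contracted over any Fano line. They remove 35 of the 43 pieces and leave (2.6).
- **Fluxes with an AdS or dS critical point.** The superpotential is equivalent to (I), $({\rm II}_q)$ or (III), and the potential is given by (4.1)–(4.3). Of the 128 parameters at most 23 are independent: 21 duality parameters, an overall scale and the ratio $g'/g$.

Every other source-free choice of fluxes has only Minkowski critical points, or none. A search for source-free de Sitter vacua in this model can therefore be confined to the real forms of five explicit superpotentials.

We have not enumerated these real forms or imposed flux quantization, and the existence of vacua in class $({\rm II}_3)$ remains open. The classification uses all seven Fano lines, so its extension to Calabi–Yau orientifolds would first require the complete Bianchi identities in that setting.
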